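\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Conditions for the Integrability of Negative Powers of the Torsion Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\Delta u=-1$ in a bounded open set $\Omega\subseteq\R^n$, with zero boundary values. Carbery, Maz'ya, Mitrea and Rule studied the finiteness of $\int_\Omega u^{-\beta}\,dx$, $0<\beta<1$, for domains with conical points, polyhedra in $\R^3$, and rotationally symmetric cusps. We give a geometric condition that is necessary and sufficient in a class containing all these domains and every bounded subanalytic open set. For planar Lipschitz domains with Lipschitz constant $\kappa$ we find the optimal range, $\beta<\min\{1,\pi/(4\arctan\kappa)\}$. In every dimension, all $\beta<1$ are allowed if $\kappa<1/\sqrt{18}$, and this can fail for any $\kappa>1$. For convex domains of inradius $R$ we show that the integral is comparable to $|\Omega|R^{-2\beta}$ for all $\beta<1$, which answers a question of the same authors.
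\end{abstract}

\section{Introduction}

\subsection{Background}

Throughout, $\Omega\subseteq\R^n$, $n\ge2$, is a bounded open set, $\delta(x):=\dist(x,\partial\Omega)$, and $u$ is the torsion function of $\Omega$, that is, the solution of the Saint Venant problem
\begin{equation}
u\in W^{1,2}_0(\Omega),\qquad \Delta u=-1\ \text{ in }\Omega .
\end{equation}
If $B(y,r)\subseteq\Omega$, the maximum principle gives
\begin{equation}\label{ball}
u(x)\ge\frac{r^2-|x-y|^2}{2n}\ \text{ in }B(y,r),\qquad\text{and hence}\qquad u\ge\frac{\delta^2}{2n}\ \text{ in }\Omega .
\end{equation}
In a Lipschitz domain one also has $u\ge c\,\delta^\alpha$, with $\alpha$ governed by the narrowest interior cone; see Maeda and Suzuki \cite{MS}. Such bounds reflect the worst boundary point. To measure how small $u$ is on average, Carbery, Maz'ya, Mitrea and Rule \cite{CMMR} introduced the \emph{$\beta$-integral} of $\Omega$ and asked when it is finite:
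\begin{equation}\label{fin}
\int_\Omega u(x)^{-\beta}\,dx<\infty .
\end{equation}
For a ball, \eqref{fin} holds exactly when $\beta<1$.

\subsection{Overview and motivation}

The main theorem of \cite{CMMR} (Theorem 1.1 there) proves \eqref{fin} for all $\beta<1$ in three classes: piecewise $C^1$ domains with finitely many conical points, polyhedra in $\R^3$, and $C^2$ domains with a cusp $\{|x'|<\ep\mathcal F(x_n)\}$. For planar cusps the condition $\int_0\mathcal F^{1-2\beta}<\infty$ must be added. Each class is treated with its own barriers.

Outside these classes the ranges in \cite{CMMR} are smaller. For NTA domains with Ahlfors regular boundary and an inner cone condition of half-aperture $\theta$, \cite[Theorem 3.7]{CMMR} gives $\beta<1/\alpha_\theta$, where $\alpha_\theta>1$ is the homogeneity of the positive harmonic function of the cone. In the plane this is $\beta<2\theta/\pi$. For convex sets with $B(0,1)\subseteq\Omega\subseteq B(0,C_n)$, the uniform estimate
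\begin{equation}\label{question}
\int_\Omega u^{-\beta}\,dx\le C(n,\beta)\,|\Omega|^{1-2\beta/n}
\end{equation}
is proved for $\beta<1/2$, and the range $\beta<1$ is left open in \cite[\S1.2]{CMMR}. Estimate \eqref{question} arose from sublevel set problems for the Laplacian, which Steinerberger \cite{St} later studied by other methods. We know of no later improvement of these ranges.

Three questions therefore remain. Which singularities of a piecewise smooth set obstruct \eqref{fin}? What is the correct range for Lipschitz domains? Does \eqref{question} hold for all $\beta<1$?

\subsection{Description of results and layout of the paper}

For $\theta\in(0,\pi/2)$ and $\eta\in S^{n-1}$ let
\[
\Gamma^r_\theta(x,\eta):=\{y:\ (y-x)\cdot\eta>|y-x|\cos\theta,\ |y-x|<r\},
\]
and define the \emph{cone radius} at $x\in\Omega$ by
\begin{equation}
\varrho_\theta(x):=\sup\{r:\ \Gamma^r_\theta(x,\eta)\subseteq\Omega\text{ for some }\eta\in S^{n-1}\}.
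\end{equation}
This function is upper semicontinuous, and $\delta\le\varrho_\theta\le\operatorname{diam}\Omega$. The \emph{inner cone condition} with half-aperture $\theta$ means that $\inf_\Omega\varrho_\theta>0$. As in \cite{CMMR}, the Lipschitz constant $\kappa_\Omega$ of a Lipschitz domain is the infimum, over finite atlases of graphs, of the largest slope. Such a domain satisfies the inner cone condition whenever $\cot\theta>\kappa_\Omega$.

We call $\Omega$ \emph{tame} if, away from a set of codimension two, its boundary consists of disjoint, nearly flat sheets; see Definition \ref{tame}. The three classes above are tame. So are all polyhedra in $\R^n$ and all bounded subanalytic open sets. Set
\[
L_2:=1,\qquad L_n:=1/\sqrt{18}\quad(n\ge3).
\]

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^n$, $n\ge2$, be bounded and open, and let $\theta\in(0,\pi/2)$.
\begin{enumerate}
\item[(i)] If $\Omega$ is tame and $\beta\in(0,1)$, then
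\[
\int_\Omega u^{-\beta}\,dx<\infty\iff\int_\Omega\varrho_\theta^{-2\beta}\,dx<\infty .
\]
In particular, \eqref{fin} holds for all $\beta<1$ for every polyhedron in $\R^n$, and for every tame set satisfying some inner cone condition.

\item[(ii)] Assume only the inner cone condition with half-aperture $\theta$. If $\cot\theta<L_n$, then $|\{u<\lambda\}|\le C\lambda$ for all $\lambda>0$, and \eqref{fin} holds for all $\beta<1$. If $n=2$, then \eqref{fin} holds for $\beta<\min\{1,\pi/(2\pi-4\theta)\}$. In all cases \eqref{fin} holds for some $\beta=\beta(n,\theta)>1/2$.

\item[(iii)] If $\Omega\subseteq\R^2$ is a Lipschitz domain with $\kappa_\Omega\le\kappa$, where $\kappa>0$, then \eqref{fin} holds for
\[
0<\beta<\min\Bigl\{1,\frac{\pi}{4\arctan\kappa}\Bigr\}.
\]
This range is optimal for every $\kappa$. Indeed, for each $\kappa>1$ and each $n\ge2$ there is a bounded Lipschitz domain in $\R^n$, with Lipschitz constant at most $\kappa$, for which \eqref{fin} fails at $\beta=\pi/(4\arctan\kappa)$.

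\item[(iv)] If $\Omega$ is convex with inradius $R$, then for all $\beta\in(0,1)$
\[
\Bigl(\frac2{n^2}\Bigr)^{\beta}\,\frac{|\Omega|}{R^{2\beta}}\le\int_\Omega u^{-\beta}\,dx\le\frac{n\,(2n(n-1))^\beta}{(1-\beta)^2}\,\frac{|\Omega|}{R^{2\beta}} .
\]
The order $(1-\beta)^{-2}$ is optimal as $\beta\to1$.
\end{enumerate}
\end{theorem}

Part (i) contains all three parts of \cite[Theorem 1.1]{CMMR}; see Remark \ref{recover}. Part (iv) gives \eqref{question} for all $\beta<1$. For $n\ge3$ we do not determine the critical Lipschitz constant for the full range $\beta<1$. Parts (ii) and (iii) place it between $1/\sqrt{18}$ and $1$, whatever the dimension.

The main step, in Section \ref{s2}, is a bound for negative powers of the gradient of a harmonic function on its level sets above a Lipschitz graph. Section \ref{s3} turns this into an estimate for arbitrary bounded open sets. Section \ref{s4} shows that for tame sets the resulting condition is also necessary. Section \ref{s5} treats convex domains, and Section \ref{s6} constructs the examples in (iii).

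We write $x=(x',x_n)$, and $\sigma$ for $(n-1)$-dimensional Hausdorff measure. Positive constants $c,C$ may change between occurrences, and $A\approx B$ means $cB\le A\le CB$. We use without comment the identity $\int_X u^{-\beta}=\beta\int_0^\infty\lambda^{-\beta-1}|X\cap\{u<\lambda\}|\,d\lambda$.

\section{Estimates above a Lipschitz graph}\label{s2}

Fix $L>0$. For an $L$-Lipschitz function $\varphi:\R^{n-1}\to\R$ put
\[
d(x):=x_n-\varphi(x'),\qquad D:=\{d>0\},\qquad D_r:=\{|x'|<r,\ 0<d(x)<r\}.
\]
Let $\mathcal P_L$ be the class of smooth $L$-Lipschitz functions that are $4$-periodic in each variable.

For $\varphi\in\mathcal P_L$ let $w$ be the bounded periodic harmonic function in $D$ with boundary values $\varphi$, and set $v:=x_n-w$. Then $v$ is positive and harmonic in $D$, smooth in $\overline D$, and zero on $\partial D$. Also $x_n-\max\varphi\le v\le x_n-\min\varphi$, and Fourier expansion in $x'$ shows that $\nabla v\to e_n$ uniformly as $x_n\to\infty$.

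By Hopf's lemma, $\nabla v$ is a positive multiple of $(-\nabla\varphi,1)$ on $\partial D$. Apply the maximum principle to $\partial_nv$ and to $L\partial_nv-\xi\cdot\nabla'v$, where $\xi\in\R^{n-1}$ and $|\xi|=1$. This gives
\begin{equation}\label{cone}
\partial_nv>0,\qquad|\nabla'v|\le L\,\partial_nv\qquad\text{in }\overline D .
\end{equation}
Thus each level set $\{v=t\}$, $t\geq 0$, is the graph of a member of $\mathcal P_L$. We regard it as a closed hypersurface $\Sigma_t$ of $(\R/4\mathbb Z)^{n-1}\times\R$.

We need two standard facts, with constants depending only on $n$ and $L$. Let $G$ be the Green function of $D_1$ with pole $x^*:=(0,\varphi(0)+7/8)$. By Harnack's inequality, $G$ and $v$ are both comparable to $1$ at $(0,\varphi(0)+1/2)$. The boundary Harnack principle (see \cite{JK}) therefore gives
\begin{equation}\label{bhp}
G\approx v\quad\text{in }D_{1/2}.
\end{equation}
The second fact, familiar from \cite{Caf}, is
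\begin{equation}\label{grad}
v\le C\,d\,\partial_nv\quad\text{in }D .
\end{equation}
To see this, let $y:=x-(1-\ep)d(x)e_n$. The Carleson estimate and boundary H\"older continuity \cite{JK} give $v(y)\le v(x)/2$ for some $\ep=\ep(n,L)>0$. Harnack's inequality for $\partial_nv$ along $[y,x]$ gives $v(x)-v(y)\le Cd(x)\partial_nv(x)$.

\begin{definition}
An exponent $p\in(1,2]$ is \emph{admissible for $L$} if
\begin{equation}\label{adm}
\sup_{\varphi\in\mathcal P_L}\ \sup_{t\ge0}\ \int_{\Sigma_t}|\nabla v|^{1-p}\,d\sigma<\infty .
\end{equation}
\end{definition}

\begin{proposition}\label{key}
\begin{enumerate}
\item[(a)] If $n=2$, every $p\in(1,2]$ with $p<\pi/(2\arctan L)$ is admissible for $L$.
\item[(b)] If $n\geq2$ and $L<1/\sqrt{18}$, then $p=2$ is admissible for $L$.
\item[(c)] For all $n$ and $L$, some $p\in(1,2]$ is admissible for $L$.
\end{enumerate}
\end{proposition}

Part (a) is the classical argument for conjugate functions \cite[Chapter VII]{Z}, and (c) follows from Dahlberg's theorem. Part (b) is related to the estimates for Poisson kernels of very flat domains in \cite{KT}; its point is the explicit, dimension-free threshold. Monotone integrals over level sets of harmonic functions have been used for other purposes in \cite{Co,AM}.

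\begin{proof}
Put $s:=|\nabla v|$ and $\nu:=\nabla v/s$. For a smooth function $\Psi$ of $\nabla v$, let $I(t):=\int_{\Sigma_t}\Psi s\,d\sigma$. The divergence theorem, applied to $\Psi\nabla v$ and to $\nabla\Psi$, and the coarea formula give
\[
I'(t)=\int_{\Sigma_t}\partial_\nu\Psi\,d\sigma,\qquad I''(t)=\int_{\Sigma_t}s^{-1}\Delta\Psi\,d\sigma .
\]
As $t\to\infty$, $I(t)$ tends to $4^{n-1}\Psi_\infty$, where $\Psi_\infty$ is the value of $\Psi$ when $\nabla v=e_n$. A concave function with a finite limit at $+\infty$ is nondecreasing, so
\begin{equation}\label{mono}
I''\le0\quad\Longrightarrow\quad I(t)\le4^{n-1}\Psi_\infty\ \text{ for all }t\ge0 .
\end{equation}

(a) The function $F:=\partial_2v+i\partial_1v$ is holomorphic, and $|\arg F|\le\arctan L$ by \eqref{cone}. Hence $\Psi:=\operatorname{Re}F^{-p}$ is harmonic and $\Psi\ge\cos(p\arctan L)\,s^{-p}$. Now use \eqref{mono}.

(b) Let $a:=\sqrt{18/19}$ and
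\[
\Psi:=(\nu_n-a)s^{-2}=s^{-3}\partial_nv-as^{-2}.
\]
Since $\nu_n\ge(1+L^2)^{-1/2}>a$, it suffices by \eqref{mono} to prove that $I''\le0$.

On $\Sigma_t$ let $S$ be the shape operator, $S\xi=\partial_\xi\nu$, with Hilbert--Schmidt norm $|S|$. Put
\[
H:=\operatorname{tr}S,\qquad T:=H\,\mathrm{Id}-S,\qquad b:=\nabla_{\Sigma_t}\log s,\qquad e:=e_n-\nu_n\nu .
\]
As $v$ is harmonic, for tangent vectors $\xi$ we have
\[
(D^2v)\xi=s\bigl(S\xi+(b\cdot\xi)\nu\bigr),\qquad (D^2v)\nu=\nabla s=s(b-H\nu).
\]
It follows that
\begin{gather*}
|\nabla s|^2=s^2(|b|^2+H^2),\qquad s\Delta s=|D^2v|^2-|\nabla s|^2=s^2(|S|^2+|b|^2),\\
\nabla\partial_nv\cdot\nabla s=s^2\bigl(\nu_n(|b|^2+H^2)-Te\cdot b\bigr),\\
\Delta s^{-m}=s^{-m}\bigl(m^2|b|^2+m(m+1)H^2-m|S|^2\bigr).
\end{gather*}
Taking $m=2,3$, we find
\begin{equation}\label{lap}
s^2\Delta\Psi=(\nu_n-a)\bigl(4|b|^2+6H^2-2|S|^2\bigr)-\nu_n\bigl(|b|^2+|S|^2\bigr)+6\,Te\cdot b .
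\end{equation}

Absorbing $H^2$ into $|S|^2$ would cost a factor $n-1$, so we add a tangential divergence instead. The tensor $T$ is divergence free by the Codazzi equations (cf.~\cite{Re}), and the covariant derivative of $e$ is $-\nu_nS$. Hence
\begin{equation}\label{div}
s^3\operatorname{div}_{\Sigma_t}(s^{-3}Te)=-\nu_n(H^2-|S|^2)-3\,Te\cdot b .
\end{equation}
Add $2/3$ of \eqref{div} to \eqref{lap}. Since $\Sigma_t$ is closed, $I''(t)=\int_{\Sigma_t}s^{-3}\mathcal E\,d\sigma$, where
\[
\mathcal E:=(\nu_n-a)\bigl(4|b|^2+6H^2-2|S|^2\bigr)-\nu_n\mathcal Q+4\,Te\cdot b,\qquad
\mathcal Q:=|b|^2+\tfrac23H^2+\tfrac13|S|^2 .
\]

The first term of $\mathcal E$ is at most $9(\nu_n-a)\mathcal Q$. Write $|e|=\tau\nu_n$, so that $\nu_n^{-1}=\sqrt{1+\tau^2}$, and $\tau\le L$ by \eqref{cone}. By Cauchy--Schwarz, $(|H|+|S|)^2\le\frac92(\frac23H^2+\frac13|S|^2)$. Therefore
\[
4|Te\cdot b|\le4\tau\nu_n(|H|+|S|)|b|\le\sqrt{18}\,\tau\nu_n\mathcal Q ,
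\]
and so
\[
\mathcal E\le\nu_n\mathcal Q\,\Bigl[9\bigl(1-a\sqrt{1+\tau^2}\bigr)+\sqrt{18}\,\tau-1\Bigr].
\]
The bracket vanishes at $\tau=1/\sqrt{18}$. On $[0,1/\sqrt{18}]$ its derivative is at least $\sqrt{18}-9\tau>0$. Thus $\mathcal E\le0$.

(c) The function associated with the graph $\Sigma_t$ is $v-t$, so we may take $t=0$. The Lipschitz character of $D_1$ is controlled by $n$ and $L$. By Dahlberg's theorem \cite{Da}, its Poisson kernel $k=|\nabla G|$ satisfies a reverse H\"older inequality on $\partial D_1$. By \cite{CF}, $k$ is then a Muckenhoupt $A_q$ weight for some finite $q$. Since $\int k\,d\sigma=1$, this gives $\int k^{-\gamma}d\sigma\le C$, with $\gamma\in(0,1]$ and $C$ depending only on $n$ and $L$. By \eqref{bhp}, $k\approx s$ on $\Sigma_0\cap\{|x'|<1/2\}$. Covering a period cell by boundedly many translates of this disc gives \eqref{adm} with $p=1+\gamma$.
\end{proof}

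To pass from $v$ to $u$ we use the two bounds $u\ge cv$ and $u\ge cd^2$ together. The second is needed for the optimal exponent when $p<2$.

\begin{proposition}\label{local}
Let $p$ be admissible for $L$, let $\varphi$ be any $L$-Lipschitz function, and suppose that $D_{2r}\subseteq\Omega$. Then
\[
|\{x\in D_{r/2}:\ u(x)<\lambda\}|\le C(n,L,p)\,r^n(\lambda/r^2)^{p/2}\qquad(\lambda>0).
\]
\end{proposition}

\begin{proof}
We may assume that $r=1$ and $\varphi(0)=0$. Truncate $\varphi$ between the functions $\pm L(2-|x'|)_+$, which does not change it for $|x'|\le1$. Then extend periodically, mollify, and add small constants. This produces $\varphi_j\in\mathcal P_L$ with $\varphi_j\ge\varphi$ and $\varphi_j\to\varphi$ uniformly on $\{|x'|\le1\}$. By Fatou's lemma it suffices to prove the estimate when $\varphi\in\mathcal P_L$ and $D_1\subseteq\Omega$.

By \eqref{ball}, $u\ge c$ on a small sphere about $x^*$, of radius depending only on $L$. The maximum principle gives $u\ge cG$ in the part of $D_1$ outside this sphere. By \eqref{bhp}, $u\ge cv$ in $D_{1/2}$. Also $u\ge cd^2$ there, by \eqref{ball}. On $X:=D_{1/2}\cap\{u<\lambda\}$ we therefore have $v\le C\lambda$ and, by \eqref{grad}, $|\nabla v|^{-1}\le C\sqrt\lambda/v$. The coarea formula yields
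\[
|X|=\int_0^{C\lambda}\!\!\int_{X\cap\Sigma_t}\frac{d\sigma}{|\nabla v|}\,dt
\le\int_0^{C\lambda}\Bigl(\frac{C\sqrt\lambda}{t}\Bigr)^{2-p}\int_{\Sigma_t}|\nabla v|^{1-p}d\sigma\,dt\le C\lambda^{p/2},
\]
because $p>1$.
\end{proof}

\section{Rough sets and sets satisfying a cone condition}\label{s3}

For $k\in\mathbb Z$ let $r_k:=2^{-k}$ and $A_k:=\{x\in\Omega:\ r_k<\varrho_\theta(x)\le2r_k\}$. These sets partition $\Omega$. Let $N_k$ be the number of dyadic cubes of side $r_k$ that meet $A_k$, and put
\begin{equation}
\mathcal S(\theta,\beta):=\sum_{k\in\mathbb Z}N_k\,r_k^{\,n-2\beta}.
\end{equation}

\begin{theorem}\label{rough}
Let $\Omega\subseteq\R^n$ be any bounded open set, and let $p$ be admissible for some $L>\cot\theta$. Then, with $C=C(n,\theta,L,p)$,
\begin{align}
|\{u<\lambda\}|&\le C\sum_kN_k\,r_k^n\min\{1,(\lambda/r_k^2)^{p/2}\}&&(\lambda>0),\label{weak}\\
\int_\Omega u^{-\beta}\,dx&\le\frac{C}{p-2\beta}\,\mathcal S(\theta,\beta)&&(0<\beta<p/2).\label{strong}
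\end{align}
\end{theorem}

\begin{proof}
Estimate \eqref{strong} follows from \eqref{weak} by integration in $\lambda$. By scaling, \eqref{weak} follows once we show that
\begin{equation}\label{cube}
|\{x\in Q\cap\Omega:\ \varrho_\theta(x)>1,\ u(x)<\lambda\}|\le C\lambda^{p/2}
\end{equation}
for every unit cube $Q$. We use Gagliardo's observation \cite{Ga} that nearby parallel cones have a Lipschitz union.

Let $\theta'<\theta$ satisfy $\cot\theta'=L$, and put $\ep:=1/(11+4L)$. Choose a finite set of directions that is $(\theta-\theta')$-dense in $S^{n-1}$, and divide $Q$ into cubes of diameter at most $\ep$. This splits $Q\cap\{\varrho_\theta>1\}$ into boundedly many sets $X$ of diameter at most $\ep$, each with one direction $\eta$ such that $\Gamma^1_{\theta'}(x,\eta)\subseteq\Omega$ for all $x\in X$.

After a rigid motion, $0\in X$ and $\eta=e_n$. The function
\[
\varphi(y'):=\inf_{x\in X}\bigl(x_n+L|y'-x'|\bigr)
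\]
is $L$-Lipschitz, and $0\le x_n-\varphi(x')\le\ep$ for $x\in X$. So $X\subseteq\overline{D_\ep}$. Each $y\in D_{4\ep}$ satisfies $y_n-x_n>L|y'-x'|$ for some $x\in X$, and $|y-x|\le(10+4L)\ep<1$. Hence $D_{4\ep}\subseteq\Omega$. Since $|\partial D_\ep|=0$, Proposition \ref{local} with $r=2\ep$ gives \eqref{cube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and of the first assertion in (iii)]
Under the cone condition only finitely many $N_k$ are nonzero. Thus \eqref{weak} gives $|\{u<\lambda\}|\le C\lambda^{p/2}$, and \eqref{fin} holds for $\beta<p/2$. Take $L$ slightly larger than $\cot\theta$ and apply Proposition \ref{key}, noting that $\arctan(\cot\theta)=\pi/2-\theta$. This proves (ii). For planar Lipschitz domains, let $\cot\theta$ decrease to $\kappa$.
\end{proof}

\section{Piecewise smooth sets with edges and cusps}\label{s4}

An \emph{$\ep$-graph} is a rigid image of the graph of an $\ep$-Lipschitz function $\R^{n-1}\to\R$. We say that $\partial\Omega$ is \emph{$\ep$-layered} in a ball $B$ if $\partial\Omega\cap B$ is a finite, possibly empty, disjoint union of sets $\Lambda_j\cap B$, where the $\Lambda_j$ are $\ep$-graphs.

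\begin{definition}\label{tame}
A bounded open set $\Omega$ is \emph{tame} if for each $\ep>0$ there are $c>0$ and a nonempty compact set $E\subseteq\R^n$, of upper Minkowski dimension at most $n-2$, such that $\partial\Omega$ is $\ep$-layered in $B(x,c\dist(x,E))$ for every $x\in\Omega\setminus E$.
\end{definition}

The dimension condition means that $|\{\dist(\cdot,E)<t\}|=O(t^\gamma)$ as $t\to0$, for every $\gamma<2$. Sheets may meet along $E$ at any angle, and may be tangent there to any order.

\begin{remark}\label{examples}
The following condition implies tameness. For each $\ep\in(0,1)$ there is a set $E$ as above such that $\partial\Omega\setminus E$ is a finite disjoint union of sets $M_j$, each closed in $\R^n\setminus E$, and each the graph of a $C^1$ function with gradient at most $\ep$ over an open subset of some hyperplane.

Indeed, let $R:=\dist(x,E)/5$ and $\xi\in M_j\cap B(x,R)$. Over a segment of length less than $2R$ starting at the projection $\xi'$ of $\xi$, the graph cannot leave $B(x,4R)$. Being closed away from $E$, it continues over the whole segment. So its defining function is defined, and $\ep$-Lipschitz, on the disc of radius $2R$ about $\xi'$. Extend it from this disc to the hyperplane.

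A polyhedron satisfies the condition, with $E$ the $(n-2)$-skeleton of a triangulation of its boundary. So does a bounded subanalytic open set, by a standard construction (cf.~\cite{Ku}). Divide the $C^1$ hypersurface points of $\partial\Omega$ into finitely many subanalytic pieces, on each of which the normal line is close to a fixed line. Apply $C^1$ cell decomposition \cite{DM} to each piece, with that line as the last axis. Let $E$ be the closure of the union of the remaining points of $\partial\Omega$, the cells of dimension less than $n-1$, and the frontiers of all cells. Then $E$ is subanalytic of dimension at most $n-2$, and this also bounds its upper Minkowski dimension \cite{YC}.
\end{remark}

The next lemma shows that, in a layered ball, the cone radius can be small only in a thin gap between two sheets, and that $u$ is then small too.

\begin{lemma}\label{thin}
Let $0<\theta\le\theta_1<\pi/2$ and $m\ge2$. There are $\ep,C>0$, depending only on $n,\theta,\theta_1,m$, with the following property. Suppose that $x\in\Omega$, that $\partial\Omega$ is $\ep$-layered in $B(x,R)$, and that
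\[
0<r\le\ep R,\qquad\varrho_{\theta_1}(x)\le2r,\qquad\Gamma:=\Gamma^r_{\theta_1}(x,\eta)\subseteq\Omega .
\]
Then
\[
\varrho_\theta\le Cr\quad\text{and}\quad u\le Cr^2+C(r/R)^m\|u\|_\infty\qquad\text{in }\Gamma .
\]
\end{lemma}

\begin{proof}
Take $x=0$. We first fix $\ep_1>0$, small in terms of $n,\theta,\theta_1,m$, and then take $\ep$ much smaller than $\ep_1$.

\emph{Step 1: nearby sheets are almost parallel.} Call $\Lambda_j$ \emph{near} if it meets $B(0,3r)$. Since $\delta(0)\le2r$, there is a near sheet, say $\Lambda_1$. Each near sheet is the graph of an $\ep$-Lipschitz function $g_j$ over a hyperplane $\Pi_j\ni0$, with $|g_j|\le6r+\ep R\le7\ep R$ on $\Pi_j\cap B(0,R)$. Choose coordinates with $\Pi_1=\{y_n=0\}$.

For a near sheet with $j\ne1$, let $\alpha$ be the angle between $\Pi_j$ and $\Pi_1$, and take a unit vector $\xi\in\Pi_j$ with $\xi_n=\sin\alpha$. Let $y(t)$ be the point of $\Lambda_j$ over $t\xi$, for $|t|\le R/2$. This curve lies in $B(0,R)$, so $y_n(t)-g_1(y'(t))$ never vanishes. That quantity differs from $t\sin\alpha$ by at most $14\ep R$. Hence $\sin\alpha\le28\ep$. Every near sheet is therefore a graph $y_n=f_j(y')$ over $\R^{n-1}$, where $f_j$ is $\ep_1$-Lipschitz and $|f_j(0)|\le6r$.

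\emph{Step 2: the origin lies in a thin gap.} Neither of the cones $\Gamma^{3r}_{\theta_1}(0,\pm e_n)$ is contained in $\Omega$, so each meets a near sheet. Let $f_\pm$ be the corresponding functions. As $\ep_1<\cot\theta_1$, we have $f_-(0)<0<f_+(0)$. The graphs of $f_\pm$ over $\{|y'|<R/2\}$ lie in $B(0,R)$, and hence in $\partial\Omega$. So the component $V$ of $\Omega\cap\{|y'|<R/2\}$ that contains $0$ satisfies
\begin{equation}\label{gap}
\Gamma\subseteq V\subseteq\{|y_n|<6r+\ep_1|y'|\}.
\end{equation}

Let $M:=16/\sin\theta$. Suppose that $\Gamma^{Mr}_\theta(y,\eta')\subseteq\Omega$ for some $y\in\Gamma$. This cone lies in $V\cap B(0,(M+1)r)$, which by \eqref{gap} is contained in a slab of half-width $7r$. But the cone contains a ball of radius $8r$. Hence $\varrho_\theta\le Mr$ in $\Gamma$.

\emph{Step 3: a barrier.} Put $w:=(|y'|^2+(6r/\ep_1)^2)^{1/2}$, so that $|y_n|\le2\ep_1w$ in $V$. There is $A=A(n,m)$ such that $|\Delta w^q|\le Aw^{q-2}$ for $0\le q\le m$. We may assume that $8(A+1)\ep_1^2\le1$. For $q\in\{2,m\}$ let
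\[
W_q:=w^q-(A+1)y_n^2w^{q-2}.
\]
In $V$ we have $w^q/2\le W_q\le w^q$ and
\[
\Delta W_q\le\bigl[A-2(A+1)+4\ep_1^2A(A+1)\bigr]w^{q-2}\le-w^{q-2}.
\]
Each point of $\partial V$ either has $|y'|=R/2$ or lies in $\partial\Omega\cap B(0,R)$. Points of the second kind lie on a Lipschitz sheet of $\partial\Omega$, so they are regular for the Dirichlet problem and $u$ vanishes continuously there. The maximum principle gives
\[
u\le W_2+2(2/R)^m\|u\|_\infty W_m\quad\text{in }V .
\]
Since $w\le Cr$ in $\Gamma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose $\theta_1\in[\theta,\pi/2)$ with $\cot\theta_1<1/\sqrt{18}$. Form $A_k$, $N_k$ and $\mathcal S:=\mathcal S(\theta_1,\beta)$ with this angle. By Proposition \ref{key}(b) and Theorem \ref{rough}, $\int_\Omega u^{-\beta}\le C\mathcal S$. Since $\varrho_\theta\ge\varrho_{\theta_1}$, also $\int_\Omega\varrho_\theta^{-2\beta}\le\mathcal S$. Both implications therefore follow from
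\begin{equation}\label{converse}
\mathcal S\le C+C\int_\Omega\max\{u,\varrho_\theta^2\}^{-\beta}\,dx ,
\end{equation}
where $C$ may depend on $\Omega$.

To prove \eqref{converse}, fix $\tau\in(\beta,1)$ and put $m:=2/(1-\tau)$. Take $\ep$ from Lemma \ref{thin}, and then $E$ and $c$ from Definition \ref{tame}. For each cube $Q$ counted by $N_k$, choose $x_Q\in Q\cap A_k$. Only large $k$ matter, because $N_k=0$ when $r_k\ge\operatorname{diam}\Omega$.

The cubes with $\dist(x_Q,E)\le r_k^\tau$ lie within distance $Cr_k^\tau$ of $E$. Choose $\gamma<2$ with $\gamma\tau>2\beta$. These cubes contribute at most $C\sum_{k\ge0}r_k^{\gamma\tau-2\beta}<\infty$.

For the remaining cubes and large $k$, Lemma \ref{thin} applies at $x_Q$ with $r=r_k$ and $R=c\dist(x_Q,E)\ge cr_k^\tau$. Here $(r/R)^m\le Cr_k^2$. So $\max\{u,\varrho_\theta^2\}\le Cr_k^2$ in a cone $\Gamma^{r_k}_{\theta_1}(x_Q,\eta)\subseteq\Omega$. This cone contains $B_Q:=B(x_Q+\frac12r_k\eta,\frac14r_k\sin\theta_1)$, and hence
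\[
r_k^{\,n-2\beta}\le C\int_{B_Q}\max\{u,\varrho_\theta^2\}^{-\beta}\,dx .
\]
On $B_Q$ we have $\frac14r_k\sin\theta_1\le\delta\le3r_k$. A given point thus lies in balls of boundedly many generations $k$, and in boundedly many balls of each generation. Summing proves \eqref{converse}.

Finally, a polyhedron is, up to a null set, a finite union of open convex polytopes. So $\varrho_\theta\ge c$ almost everywhere if $\theta$ is small.
\end{proof}

\begin{remark}\label{recover}
Polyhedra having been covered, consider the other two classes in \cite[Theorem 1.1]{CMMR}. A piecewise $C^1$ domain with conical points is tame, by compactness and the dilation invariance of the cones, with $E$ the set of vertices. For the same reason $\varrho_\theta\ge c\dist(\cdot,E)$, so $\varrho_\theta^{-2\beta}$ is integrable for all $\beta<1$.

A domain with a cusp $\{|x'|<\ep\mathcal F(x_n)\}$ is also tame. For $n=2$ take $E$ to be the tip. For $n\ge3$ take $E$ to be the axis of the cusp: after dilation by $1/\mathcal F(t)$ about $te_n$, the boundary tends locally in $C^1$ to a cylinder as $t\to0$. Near the tip $\varrho_\theta(x)\approx\mathcal F(x_n)$, so our criterion reads $\int_0\mathcal F^{\,n-1-2\beta}<\infty$. This is the condition found in \cite{CMMR}.
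\end{remark}

\begin{remark}
Here are two cases not covered by \cite{CMMR}. In both, for small $\theta$, $\varrho_\theta$ is comparable to the vertical thickness of the set. For the cuspidal edge $\{x'\in(0,1)^{n-1},\ 0<x_n<x_1^m\}$, $m=2,3,\dots$, condition \eqref{fin} holds exactly when $\beta<(m+1)/(2m)$. For $\{x'\in(-1,1)^2,\ 0<x_3<x_1^2+x_2^4\}$, which pinches at a single point, it holds exactly when $\beta<7/8$.
\end{remark}

\section{The case of convex domains}\label{s5}

For convex sets, inscribed balls can replace cones, and the constants become explicit. The geometric input is inequality \eqref{roll} below, due to McMullen \cite{Mc} and Sch\"utt and Werner \cite{SW}. We include its short proof.

\begin{theorem}\label{convex}
Let $\Omega$ be convex with inradius $R$. For $\lambda>0$ put $\mu:=2n(n-1)\lambda/R^2$. Then
\begin{equation}\label{cvx}
|\{u<\lambda\}|\le n|\Omega|\int_0^1\min\{1,\mu/s\}\,ds .
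\end{equation}
For $\mu\le1$ the right-hand side equals $n|\Omega|\,\mu\,(1+\log(1/\mu))$.
\end{theorem}

\begin{proof}
Let $P:=\sigma(\partial\Omega)$. For $0<t<R$ the set $K_t:=\{x\in\Omega:\delta(x)\ge t\}$ is compact and convex. It contains the image of $\Omega$ under the homothety of ratio $1-t/R$ about the centre of a largest inscribed ball. Surface area is monotone on convex bodies, so $\sigma(\partial K_t)\ge(1-t/R)^{n-1}P$. By the coarea formula, $PR\le n|\Omega|$.

Let $\pi_t$ be the nearest point projection onto $K_t$; it is $1$-Lipschitz. If $\delta(x)=t$ and $\xi\in\partial\Omega$ is nearest to $x$, then $\pi_t(\xi)=x$. Let $Z_t$ be the closed set of points of $\partial\Omega$ touched by an inscribed ball of radius $t$. Then $\pi_t(Z_t)\supseteq\partial K_t$, and so
\begin{equation}\label{roll}
\sigma(\partial\Omega\setminus Z_t)\le\bigl(1-(1-t/R)^{n-1}\bigr)P\le(n-1)Pt/R .
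\end{equation}

With $x$ and $\xi$ as above, suppose that $\xi\in Z_\rho$ for some $\rho<R$. We claim that $u(x)\ge t\rho/(2n)$. For $\rho\le t$ this follows from \eqref{ball}. For $\rho>t$, the ball $B(x,t)$ and the inscribed ball of radius $\rho$ are tangent at $\xi$ to the same supporting hyperplane. Their centres are thus $\rho-t$ apart, and \eqref{ball} gives $2n\,u(x)\ge\rho^2-(\rho-t)^2\ge t\rho$.

Take $\rho:=2n\lambda/t$. If $\rho<R$, the claim shows that $\{\delta=t,\ u<\lambda\}\subseteq\pi_t(\partial\Omega\setminus Z_\rho)$. In all cases this set lies in $\pi_t(\partial\Omega)$. By \eqref{roll},
\[
\sigma(\{\delta=t,\ u<\lambda\})\le P\min\{1,\mu R/t\}.
\]
Integrating over $0<t<R$ gives \eqref{cvx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The upper bound follows from \eqref{cvx}, since
\[
\int_0^1\beta\int_0^\infty\mu^{-\beta-1}\min\{1,\mu/s\}\,d\mu\,ds=\int_0^1\frac{s^{-\beta}}{1-\beta}\,ds=\frac1{(1-\beta)^2}.
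\]
By John's ellipsoid theorem, $\Omega$ lies in a slab of half-width $nR$. Comparison with the torsion function of the slab gives $u\le n^2R^2/2$, which is the lower bound.

For optimality, take an equilateral triangle of height $1$, and let $d_1,d_2,d_3$ be the distances to its sides. Its torsion function is $d_1d_2d_3\le d_1d_2$. By the maximum principle, $u\le d_1d_2$ also holds on the product of the triangle with $(0,1)^{n-2}$. Using $d_1,d_2$ as coordinates we get $\int u^{-\beta}\ge c(1-\beta)^{-2}$. We also get $|\{u<\lambda\}|\ge c\lambda\log(1/\lambda)$ for small $\lambda$, so the logarithm in Theorem \ref{convex} is needed.
\end{proof}

\section{Lipschitz domains with infinite $\beta$-integral}\label{s6}

It remains to prove the optimality in Theorem \ref{main}(iii). For $\kappa\le1$ the disc is an example, since its $\beta$-integral diverges at $\beta=1$. For $\kappa>1$ we place the singularities on a Cantor set.

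\begin{theorem}
Let $n\ge2$, $\kappa>1$ and $\beta:=\pi/(4\arctan\kappa)\in(1/2,1)$. There is a bounded Lipschitz domain in $\R^n$, with Lipschitz constant at most $\kappa$, whose $\beta$-integral is infinite.
\end{theorem}

\begin{proof}
\emph{Step 1: a planar domain.} Let $\mathbb D$ be the unit disc. Take a self-similar Cantor set of dimension $1-\beta$ and transfer it to an arc of $\partial\mathbb D$. This gives a compact set $K$ carrying a probability measure $\mu$ with $\mu(B(\zeta,t))\approx t^{1-\beta}$ for $\zeta\in K$ and $0<t\le1$. A maximal $t$-separated subset of $K$ has at least $ct^{\beta-1}$ points. Hence $J_t:=\{\zeta\in\partial\mathbb D:\dist(\zeta,K)<t\}$ has length at least $ct^\beta$.

The function
\[
h(z):=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad z\in\mathbb D,
\]
has positive real part. With $t:=1-|z|$ we have
\begin{equation}\label{h}
|h(z)|\le Ct^{-\beta}\ \text{ in }\mathbb D,\qquad|h(z)|\ge ct^{-\beta}\ \text{ if }t<\tfrac12\text{ and }z/|z|\in J_t .
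\end{equation}
The first bound follows by summing over the annuli $2^jt\le|\zeta-z|<2^{j+1}t$. For the second, the real part $(1-|z|^2)/|\zeta-z|^2$ of the kernel is at least $1/(9t)$ on a ball of radius $t$ centred on $K$.

Let $f$ be a primitive of $h^{1/(2\beta)}$ (principal branch), and put $\phi:=\arctan\kappa=\pi/(4\beta)$. Then $|\arg f'|<\phi<\pi/2$ and $|f'|\le Ct^{-1/2}$. In particular $f$ extends continuously to $\overline{\mathbb D}$. As in the Noshiro--Warschawski theorem, averaging $f'$ over a chord shows that for distinct $z_1,z_2\in\overline{\mathbb D}$
\[
f(z_1)\ne f(z_2),\qquad\Bigl|\arg\frac{f(z_2)-f(z_1)}{z_2-z_1}\Bigr|\le\phi .
\]
So $\Omega:=f(\mathbb D)$ is a Jordan domain. Given $\zeta\in\partial\mathbb D$ and a small $\ep>0$, all chords of the image of a short arc about $\zeta$ make an angle at most $\phi+\ep$ with the line $i\zeta\R$. That image is therefore a graph of slope at most $\tan(\phi+\ep)$. By the Jordan curve theorem, $\Omega$ lies locally on one side of it. Thus $\Omega$ is Lipschitz and $\kappa_\Omega\le\kappa$.

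\emph{Step 2: divergence.} The function $U:=u\circ f$ vanishes continuously on $\partial\mathbb D$. With $q:=1-|z|^2$, \eqref{h} gives $-\Delta U=|f'|^2\le C/q$. The barrier $W:=q(2+\log(1/q))$ satisfies
\[
-\Delta W=4/q+4\log(1/q)\ge4/q .
\]
So $U\le CW$, and $U\le Ct\log(1/t)$ for $t<1/2$. Integrating only over the points with $z/|z|\in J_t$, and using \eqref{h},
\[
\int_\Omega u^{-\beta}\,dx=\int_{\mathbb D}U^{-\beta}|f'|^2\,dA\ge c\int_0^{1/2}\Bigl(t\log\frac1t\Bigr)^{-\beta}\,t^{-1}\,t^{\beta}\,dt=\infty ,
\]
because $\beta<1$. This settles $n=2$.

\emph{Step 3: higher dimensions.} Translate $\Omega$ into the half-plane $\{(\rho,x_n):\rho>1\}$ and let
\[
\widetilde\Omega:=\{x\in\R^n:\ (|x'|,x_n)\in\Omega\}.
\]
Near each boundary point, $\widetilde\Omega$ is the image of $\Omega\times\R^{n-2}$ under a smooth local diffeomorphism whose differential at that point is an isometry. Hence $\widetilde\Omega$ is Lipschitz and $\kappa_{\widetilde\Omega}\le\kappa$.

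By uniqueness, the torsion function $\tilde u$ of $\widetilde\Omega$ depends only on $(\rho,x_n)=(|x'|,x_n)$. With $a:=(n-2)/2$, the planar Laplacian of $\rho^a\tilde u$ equals $-\rho^a+a(a-1)\rho^{a-2}\tilde u$, which is bounded in $\Omega$. The maximum principle gives $\tilde u\le\rho^a\tilde u\le Cu$ in $\Omega$. By Step 2, $\int_{\widetilde\Omega}\tilde u^{-\beta}\,dx=\infty$.
\end{proof}

\end{document}
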